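# Relative continuous $K$-theory via rings with zero product

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Fix a prime $p$. Let $A=\varprojlim A_i$, $A_i:=A/p^i$, be a $p$-adically complete unital associative ring, and let $I$ be a two-sided ideal with $p^m\in I$ and $I^m\subset pA$ for some $m$. Write $I_i$ for the image of $I$ in $A_i$. The relative $K$-theory spectra $K(A_i,I_i)$ form a pro-spectrum $K(A,I)^\wedge$, and the cyclic complexes $CC(A_i)$ form a pro-complex $CC(A)^\wedge$. Beilinson [B] 2.2 proved that if $A$ has bounded $p$-torsion and $A_1$ has finite stable rank, then there is a natural identification up to quasi-isogeny
$$K(A,I)^\wedge_{\mathbb Q}\xrightarrow{\ \sim\ }CC(A)^\wedge[1]_{\mathbb Q}.\tag{0.1.1}$$

We give a short proof, which needs no condition on the stable rank. It reduces (0.1.1) to Goodwillie's computation of the rational $K$-groups of the rings $\mathbb Z[x_1,\dots,x_r]/(x_1,\dots,x_r)^2$.

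**0.2.** Two proofs of (0.1.1) are known to us. The one in [B], motivated by [BEK], redoes Goodwillie's argument [G2] with control of denominators. It requires bounded torsion forms of the Milnor–Moore and Loday–Quillen–Tsygan theorems, an extension of Lazard's theory [L] to groups of infinite rank, Volodin's spaces, and Suslin's stability theorem.

The proof of Antieau, Mathew, Morrow, and Nikolaus [AMMN] goes through topological cyclic homology, and it too has no use for the stable rank. It rests on the Dundas–Goodwillie–McCarthy theorem [DGM], the theory of Nikolaus and Scholze [NS], and Bökstedt's computation of $THH(\mathbb F_p)$.

The argument below uses no $p$-adic Lie theory and no topological Hochschild homology. Besides standard homotopy theory and the above case of Goodwillie's theorem, it quotes two classical facts: the action of Witt vectors on the $K$-groups of a graded ring, and a finite generation theorem (see 2.3). We do not recover the finer results of [AMMN], such as the fiber square, and we have not compared our isomorphism with those of [B] and [AMMN].

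**0.3.** The idea is as follows. For a ring $B$ and an integer $a$, let $B\langle a\rangle$ be $B$ with the product $x*y=axy$. Up to bounded torsion, neither side of (0.1.1) changes when $I$ and $A$ are replaced by the non-unital ring $A\langle a\rangle$, where $a$ is any large power of $p$. Modulo $a$ this ring has zero product. For rings with zero product, the discrepancy between the two theories is killed by an integer $c$ that depends only on the degree.

Now the $K$-theory mod $q$ of nilpotent rings is *uniformly* continuous, for $q$ a power of $p$. That is, reducing the ring modulo $a$ loses nothing once $a$ is large in terms of $q$ and the degree, whatever the ring and its order of nilpotence. Take $q=pc$. Nakayama's lemma then shows that $c$ kills the discrepancy before reduction as well.

**0.4.** The continuity argument and the use of Nakayama's lemma (§4) seem to be new. The other steps adapt known ideas.

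- Rescaling the product is the associative analogue of rescaling the Lie bracket in [L] and [B] §4.
- The homotopy in 3.1 comes from the usual perturbation lemma. It makes explicit Goodwillie's nil-invariance of periodic cyclic homology [G1].
- The substitution $x\mapsto px$ and Witt vectors appear, for another purpose, in [KST].
- Statements like those of §5 are due to Geisser–Hesselholt [GH] and Land–Tamme [LT]. We prove what we need directly, by the group homology methods of Charney [Ch] and Suslin–Wodzicki [SW].

## 1. Preliminaries on bounded torsion

**1.1.** We work in the $\infty$-category of spectra and view complexes as Eilenberg–MacLane spectra. A spectrum $X$ is *connected* if $\pi_{\le0}X=0$. We write $X_{(p)}$ for its localization at $p$, and $X/q$ for the cone of multiplication by $q$. Homology has integer coefficients. A simplicial connected spectrum $X_\bullet$ has the spectral sequence
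$$E^1_{j,s}=\pi_sX_j\ \Rightarrow\ \pi_{j+s}|X_\bullet|,\tag{1.1.1}$$
which filters $\pi_n|X_\bullet|$ in $n$ steps.

A family of abelian groups is *bounded* if a single nonzero integer kills all its members. For graded groups this is required in each degree separately. A family of maps of spectra is a *uniform isogeny* if the homotopy groups of the cones are bounded. A family of maps of spaces is a *homology isogeny* if it induces a uniform isogeny of chain complexes. Both notions have the two-out-of-three property.

As in [B] 1.2, a map of eventually connective pro-spectra is a *quasi-isogeny* if, for each $n$, the kernel and cokernel of the map of pro-groups $\pi_n$ are killed by a nonzero integer. The subscript $\mathbb Q$ in (0.1.1) means that quasi-isogenies have been inverted. A uniform isogeny between towers of connected spectra is a quasi-isogeny.

**1.2. Lemma.** *Let $X\to Y$ be a family of maps of connected spectra. If $\Omega^\infty X\to\Omega^\infty Y$ is a homology isogeny, then $X\to Y$ is a uniform isogeny.*

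*Proof.* Let $Z$ be the cone. The map $0\to Z$ over $X[1]$ induces $X\to Y$ on the fibers. So the Serre spectral sequence over $\Omega^\infty(X[1])$ shows that the reduced homology of $\Omega^\infty Z$ is bounded. By the spectral sequence of the path fibration, so is that of the simply connected spaces $W:=\Omega^\infty(Z[1])$.

Form the wedge of all the spaces $W$ of the family. Each of its reduced homology groups has finite exponent. The same then holds for its homotopy groups, by Serre's Hurewicz theorem modulo the class of groups of finite exponent [Se]. Every $W$ is a retract of the wedge, and $\pi_nZ=\pi_{n+1}W$. ∎

**1.3. Lemma.** *For $a,j\ge1$ set $f(T):=\prod_{s=1}^j\big(T-(1+a)^s\big)$, so that $f(1)\ne0$. Let $M$ be an abelian group, and let $z$ be the endomorphism of $H_j(M)$ induced by multiplication by $1+a$ on $M$. Then $f(z)=0$. In particular, $f(1)$ kills $H_j(M)$ if $aM=0$.*

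*Proof.* A simplicial resolution $M_\bullet\to M$ by free abelian groups gives a spectral sequence $E^1_{k,s}=\Lambda^sM_k\Rightarrow H_{k+s}(M)$. The row $s=0$ contributes only to $H_0$, and $z$ acts on the $s$th row as $(1+a)^s$. ∎

## 2. The main theorem and the classical inputs

**2.1.** Rings are associative and need not have a unit. If $J$ is a nilpotent ideal in a unital ring $R$, then $K_0(R)=K_0(R/J)$, and $GL(R)\to GL(R/J)$ is surjective with kernel $GL(J):=1+\mathrm{Mat}(J)$. Hence $K(R,J)$ is connected, and $\Omega^\infty K(R,J)$ is the fiber of $BGL(R)^+\to BGL(R/J)^+$. For a nilpotent ring $B$ set $\tilde B:=\mathbb Z\oplus B$ and $K(B):=K(\tilde B,B)$.

Let $\mathcal N$ be the category of nilpotent rings with torsion-free additive group. It is preserved by the functors $B\mapsto B\langle a\rangle$ of 0.3. One has $B\langle a\rangle\langle a'\rangle=B\langle aa'\rangle$, and $x\mapsto ax$ is a ring map $B\langle a\rangle\to B$.

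Recall the periodic cyclic bicomplex of a ring $B$ ([Lo] 2.1, 5.1). It has $B^{\otimes r}$ in row $r\ge1$ and column $k\in\mathbb Z$, placed in total degree $k+r-1$. Its differential is $d=\partial+v$, where $\partial^2=v^2=\partial v+v\partial=0$. The vertical part $v$ is a signed sum of maps that multiply two cyclically adjacent factors. The horizontal part $\partial$ is alternately $1-t$ and $N=1+t+\dots+t^{r-1}$, where $t$ is the signed cyclic permutation.

Let $CP(B)$ be the product total complex, $CN(B)$ the subcomplex of columns $k\le1$, and $CC(B)$ the quotient complex of columns $k\ge0$. By periodicity there is an exact sequence
$$0\to CN(B)\to CP(B)\xrightarrow{\ \rho\ }CC(B)[2]\to0.\tag{2.1.1}$$

**2.2.** *The main theorem.* Let $A$ and $I$ be as in 0.1.

**Theorem.** *If the $p$-power torsion of $A$ has finite exponent, then $K(A,I)^\wedge$ and $CC(A)^\wedge[1]$ are connected by a chain of quasi-isogenies. The resulting isomorphism (0.1.1) is natural in $(A,I)$.*

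The proof occupies §§3–6.

- In §3 we construct a comparison map for $B\in\mathcal N$ and bound its cone when $B$ has zero product.
- In §4 we extend the bound to rings whose product is divisible by a high power of $p$.
- In §5 we replace $K(A_i,I_i)$ by $K(A_i\langle a\rangle)$.
- In §6 we apply §4 to resolutions of the rings $A_i\langle a\rangle$.

**2.3.** We quote three results.

(a) *Goodwillie's theorem.* For torsion-free unital rings $R$ one has the Goodwillie–Jones Chern character, a natural map of spectra $K(R)\to CN(R)$ ([G2] II.3, [Mc]). For $B\in\mathcal N$ the complex $CN(B)$ is the fiber of $CN(\tilde B)\to CN(\mathbb Z)$ (cf. [Lo] 2.2.16), so we get $\mathrm{ch}:K(B)\to CN(B)$. By [G2] II.3, *it induces isomorphisms*
$$K_n(B)\otimes\mathbb Q\xrightarrow{\ \sim\ }H_nCN(B\otimes\mathbb Q).$$
We use this only for $B=\mathbb Z^r$ with zero product.

(b) *Witt vectors* (Weibel [W], after Bloch and Stienstra [St]). *Let $S=S_0\oplus S_1\oplus\cdots$ be a graded unital ring. Then $K_n(S)/K_n(S_0)$ is a module over the big Witt ring $W(\mathbb Z)$, whose additive group is $(1+T\mathbb Z[[T]])^\times$. The element $1-bT$ acts through the ring endomorphism of $S$ that multiplies $S_w$ by $b^w$.*

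(c) *Finite generation. If $B\in\mathcal N$ has finitely generated additive group, then $H_n(GL(\tilde B))$ and $K_n(B)$ are finitely generated.*

Indeed, $GL_r(\tilde B)$ is an extension of $GL_r(\mathbb Z)$, which has type $FP_\infty$ by [BS], by a finitely generated nilpotent group. So its homology groups are finitely generated. They stabilize as $r\to\infty$ by [vdK], since $\tilde B$ has the same stable rank as $\mathbb Z$. Finally, a connected $H$-space with finitely generated homology groups has finitely generated homotopy groups [Se].

## 3. The comparison map

**3.1. Proposition.** *For $B\in\mathcal N$ there is a natural map*
$$\lambda_B:K(B\langle p\rangle)_{(p)}\to CC(B)_{(p)}[1],\tag{3.1.1}$$
*which is a rational equivalence when $B$ is $\mathbb Z^r$ with zero product.*

*Proof.* (i) We first contract $CP(B\otimes\mathbb Q)$. The identity
$$N-(1-t)\sum_{s=1}^{r-1}st^s=r$$
provides a contraction $h$ of the $r$th row, $\partial h+h\partial=1$, whose components lie in $\frac1r\mathbb Z[t]$.

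If $B^e=0$, then every composition of $h$'s and $v$'s from row $r$ to row $r'$ vanishes for $r\ge er'$, because one of the resulting $r'$ factors is a product of at least $e$ elements. So $1+vh$ and $1+hv$ are invertible on the product complex, with inverses given by geometric series. Set
$$H:=h(1+vh)^{-1}=(1+hv)^{-1}h=\sum_{s\ge0}h(-vh)^s.$$
Since $vd+dv=0$ and $v^2=0$, one has
$$(1+hv)(dH+Hd)(1+vh)=(1+hv)dh+hd(1+vh)=dh+hd=(1+hv)(1+vh).$$
Therefore $dH+Hd=1$. By (2.1.1), $\rho H$ restricts to a map of complexes $CN(B\otimes\mathbb Q)\to CC(B\otimes\mathbb Q)[1]$. It is a quasi-isomorphism, inverse on homology to the boundary map.

(ii) The ring map $B\langle p\rangle\to B$ induces $\iota:CN(B\langle p\rangle)\to CN(B\otimes\mathbb Q)$, which is multiplication by $p^r$ on row $r$. The components of $H$ that start in row $r$ have denominators dividing $r!$, and $p^r/r!\in\mathbb Z_{(p)}$. So $\rho H\iota$ takes values in the subcomplex $CC(B)_{(p)}[1]$.

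Define $\lambda_B$ as the localization of $\rho H\iota\circ\mathrm{ch}$. The last assertion follows from (i) and 2.3(a), since $B\langle p\rangle\otimes\mathbb Q\to B\otimes\mathbb Q$ is an isomorphism. ∎

**3.2.** Let $D(B)$ be the cone of $\lambda_B$. It is a connected $p$-local spectrum. The functor $D$ commutes with filtered unions, as $K$ and $CC$ do. If the additive group of $B$ is finitely generated, then $\pi_nD(B)$ is a finitely generated $\mathbb Z_{(p)}$-module by 2.3(c).

We extend $K$, $CC$, and $D$ to simplicial rings by applying them termwise and realizing. The next lemma is standard, cf. [G2] I.2.

**Lemma.** *The functor $K$ takes weak equivalences of simplicial nilpotent rings to equivalences. The functors $CC$ and $D$ do the same for simplicial objects of $\mathcal N$.*

*Proof.* Let $B\to B'$ be a weak equivalence. As a simplicial set, $GL_r(\tilde B)$ is $GL_r(\mathbb Z)\times\mathrm{Mat}_r(B)$. So $GL(\tilde B)\to GL(\tilde B')$ is a weak equivalence of simplicial groups, and
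$$|BGL(\tilde B_\bullet)^+|\to|BGL(\tilde B'_\bullet)^+|$$
is a homology isomorphism. Since $\Omega^\infty$ commutes with realizations of connective spectra, this map is $\Omega^\infty$ of $\tau_{\ge1}K(\mathbb Z)\oplus K(B)\to\tau_{\ge1}K(\mathbb Z)\oplus K(B')$. A homology isomorphism of connected $H$-spaces is an equivalence, which settles the case of $K$.

Tensor powers preserve weak equivalences of torsion-free simplicial abelian groups. This gives the assertion for $CC$, hence for $D$. ∎

**3.3. Proposition.** *For every $n$ there is a power of $p$ that kills $\pi_nD(M)$ for all torsion-free simplicial rings $M$ with zero product.*

*Proof.* By (1.1.1) and passage to filtered unions, it suffices to treat the constant rings $M=\mathbb Z^r$, $r\ge0$.

(i) Let $F$ be a functor from the groups $\mathbb Z^r$ to abelian groups, and let $\epsilon_s$ be the projector of $\mathbb Z^r$ that kills the $s$th coordinate. Following [EM], say that $F$ has *degree* $\le n$ if the product of the commuting idempotents $1-F(\epsilon_s)$ over any $n+1$ distinct indices vanishes. This property passes to subfunctors, quotients, and extensions. For any abelian group $V$, the functor $M\mapsto(V\otimes M)^{\otimes j}$ has degree $\le j$.

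Suppose $F$ has degree $\le n$. Expanding $1=\prod_s\big(F(\epsilon_s)+(1-F(\epsilon_s))\big)$ shows that $F(\mathbb Z^r)$ is a sum of images of groups $F(\mathbb Z^k)$ with $k\le n$. These are retracts of $F(\mathbb Z^n)$. So if $F(\mathbb Z^n)$ is finite, the values of $F$ are bounded.

(ii) The functor $H_{n-1}CC(M)_{(p)}$ has degree $\le n$, and its values are finitely generated over $\mathbb Z_{(p)}$. Its quotient $\mathrm{Coker}\,\pi_n(\lambda_M)$ is torsion by 3.1. Hence this cokernel is bounded by (i).

(iii) The kernel of $\pi_n(\lambda_M)$ is also torsion by 3.1, so it remains to bound the torsion of $K_n(\tilde M)$. The spectral sequence
$$H_s\big(GL(\mathbb Z),\Lambda^j\mathrm{Mat}(M)\big)\Rightarrow H_{s+j}(GL(\tilde M))$$
shows that $H_n(GL(\tilde M))$ has degree $\le n$. So its torsion is bounded, by (i) and 2.3(c).

The kernel of the Hurewicz map $K_n(\tilde M)\to H_n(GL(\tilde M))$ is bounded too. Indeed, for any connected spectrum $X$ the stable Hurewicz map $\pi_nX\to\pi_n(H\mathbb Z\wedge X)$ factors through $H_n(\Omega^\infty X)$. Its kernel is a quotient of $\pi_n(\tau_{\ge1}\mathbb S\wedge X)$, where $\mathbb S$ is the sphere spectrum. That group is killed by the product of the orders of $\pi_1\mathbb S,\dots,\pi_n\mathbb S$ (the same estimate is used in [B] 1.1). ∎

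## 4. Degeneration to the zero product

**4.1.** For $a\ge1$ let $L(a)$ be the simplicial bar construction that computes $\mathbb Z\otimes^L_{\mathbb Z[x]}\mathbb Z$, where $x$ acts as $0$ on the left factor and as $a$ on the right one. It is a simplicial ring with terms $L(a)_j=\mathbb Z[x_1,\dots,x_j]$, and it resolves $\mathbb Z/a$. So for $B\in\mathcal N$ the simplicial object $B\otimes L(a)$ of $\mathcal N$ resolves $B/aB$. It receives a map from the constant simplicial ring $B$.

The substitution $x\mapsto bx$ gives a map of simplicial rings $L(ab)\to L(a)$. In each degree it is the endomorphism $\sigma_b:x_s\mapsto bx_s$.

**Proposition.** *Let $q>1$ be a power of $p$, and set $a:=q^{8(n+1)}$. Then for every $B\in\mathcal N$ the map*
$$\pi_nD(B)\otimes\mathbb Z/q\to\pi_nD(B\otimes L(a))\otimes\mathbb Z/q$$
*is injective.*

*Proof.* (i) The Witt vector $1-q^2T$ is divisible by $q$ in $W(\mathbb Z)$, that is, $(1-q^2T)^{1/q}$ has integer coefficients. Indeed, its $s$th coefficient is
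$$\binom{1/q}{s}(-q^2)^s=\frac{(-q)^s}{s!}\prod_{k=0}^{s-1}(1-kq).$$
The left side is integral at every prime other than $p$, and the right side is integral at $p$.

(ii) For a functor $F$ from $\mathcal N$ to spectra, let $F_j$ be the cone of the split map $F(B)\to F(B[x_1,\dots,x_j])$. Suppose $F$ is the source or the target of (3.1.1). Then $\sigma_{q^2}$ acts on $\pi_*F_j$ as $q$ times an endomorphism. For the source, this follows from (i) and 2.3(b), applied to $\mathbb Z\oplus B\langle p\rangle[x_1,\dots,x_j]$ graded by the degree in the $x_s$. For the target, $F_j$ is the direct sum of its subcomplexes of degrees $w\ge1$ in the $x_s$, and $\sigma_{q^2}$ acts on these as $q^{2w}$.

In both cases $\sigma_{q^2}$ induces zero on the kernel and on the cokernel of $q:\pi_*F_j\to\pi_*F_j$. So its square $\sigma_{q^4}$ kills $\pi_*(F_j/q)$. By the exact sequence of a cone, $\sigma_{q^8}$ kills $\pi_*(D_j/q)$.

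(iii) Let $Z(b)$ be the cone of $D(B)\to D(B\otimes L(b))$. It is the realization of a simplicial spectrum with terms $D_j$. By (ii), the map $Z(bq^8)/q\to Z(b)/q$ vanishes on the first page of (1.1.1), so it lowers the filtration on homotopy groups. The map $Z(a)/q\to Z(1)/q$ is a composition of $n+1$ such maps, hence is zero on $\pi_{n+1}$.

The boundary map $\pi_{n+1}(Z(a)/q)\to\pi_n(D(B)/q)$ factors through this zero map. Therefore $\pi_n(D(B)/q)\to\pi_n(D(B\otimes L(a))/q)$ is injective. Since $\pi_nX\otimes\mathbb Z/q$ embeds naturally in $\pi_n(X/q)$ for every $X$, the proposition follows. ∎

**4.2. Theorem.** *For every $n$ there are powers $a$ and $c$ of $p$ such that $c$ kills $\pi_nD(B\langle a\rangle)$ for all simplicial objects $B$ of $\mathcal N$.*

Any multiple of $a$ then works as well, since $B\langle a'a\rangle=B\langle a'\rangle\langle a\rangle$.

*Proof.* By this remark and (1.1.1), it suffices to treat constant $B$. Passing to filtered unions, we may assume that $B$ is a finitely generated ring. Being nilpotent, it then has finitely generated additive group.

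Let $c$ be the power of $p$ given by 3.3, and set $q:=pc$, $a:=q^{8(n+1)}$. The simplicial rings $B\langle a\rangle\otimes L(a)$ and $B\langle0\rangle\otimes L(a)$ both map, by surjective weak equivalences, onto $B/aB$ with zero product. Their fiber product over $B/aB$ is a simplicial object of $\mathcal N$ that is weakly equivalent to each of them. So by 3.2
$$\pi_nD(B\langle a\rangle\otimes L(a))\cong\pi_nD(B\langle0\rangle\otimes L(a)),$$
and this group is killed by $c$.

Set $V:=\pi_nD(B\langle a\rangle)$. The proposition in 4.1, applied to $B\langle a\rangle$, now gives
$$cV\subset qV=p\cdot cV.$$
Since $V$ is a finitely generated $\mathbb Z_{(p)}$-module, $cV=0$ by Nakayama's lemma. ∎

## 5. Relative $K$-groups and excision up to isogeny

In 5.1 and 5.2 we fix $a\ge1$ and consider a family of pairs $(R,J)$, where $J$ is a nilpotent ideal in a unital ring $R$.

**5.1. Lemma.** *If $aJ=0$ and $J^k=0$ for a fixed $k$, then the groups $K_n(R,J)$ are bounded.*

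*Proof.* Filtering $J$ by its powers, we may assume $J^2=0$. Then $GL(J)$ is an abelian group killed by $a$, so its reduced homology is bounded by 1.3. By the Hochschild–Serre spectral sequence, $BGL(R)\to BGL(R/J)$ is a homology isogeny. Now apply 1.2 to $\tau_{\ge1}K(R)\to\tau_{\ge1}K(R/J)$. ∎

*Remark.* If $a$ is a power of $p$, the same spectral sequence shows that $BGL(R)^+\to BGL(R/J)^+$ is a $\mathbb Z[1/p]$-homology isomorphism. So the groups $K_n(R,J)$ are $p$-primary, and $K(R,J)=K(R,J)_{(p)}$.

**5.2. Proposition.** *Suppose that each $J$ contains an element $e$ with $ex=xe=ax$ for all $x\in J$. Then the natural map $BGL(J)\to\Omega^\infty K(R,J)$ is a homology isogeny.*

*Proof.* Set $G_r:=1+\mathrm{Mat}_r(J)$, $G:=GL(J)=\bigcup G_r$, and $\Gamma:=GL(R/J)$.

(i) Let $G_r\ltimes J^r\subset G_{r+1}$ be the group of matrices with last row $(0,\dots,0,1)$. The scalar matrix $1+e$ is central in $G_r$ and acts on $J^r$ as multiplication by $1+a$. The action of a central element on the coefficients induces the identity on group homology. So for $j>0$ the integer $f(1)$ of 1.3 kills $H_*(G_r,H_j(J^r))$.

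By the Hochschild–Serre spectral sequence, the kernel of $H_n(G_r\ltimes J^r)\to H_n(G_r)$ is therefore killed by a nonzero integer $c_n$ that depends only on $n$ and $a$. The same holds for the group of matrices with last column $(0,\dots,0,1)^{\mathrm t}$, using $(1+e)^{-1}$.

(ii) We claim that $\Gamma$ acts trivially on $c_nH_n(G)$. Let $y\in H_n(G)$ come from $H_n(G_r)$. For $w\in R^r$ and $g\in G_r$ one has
$$\begin{pmatrix}1&w\\0&1\end{pmatrix}\begin{pmatrix}g&0\\0&1\end{pmatrix}\begin{pmatrix}1&w\\0&1\end{pmatrix}^{-1}=\begin{pmatrix}g&(1-g)w\\0&1\end{pmatrix}.$$
Thus this conjugation carries the standard section of $G_r\ltimes J^r\to G_r$ to another section. By (i) it fixes $c_ny$. So does conjugation by the analogous lower triangular matrices.

These matrices generate the elementary group $E_{r+1}(R)$. Since $r$ can be taken arbitrarily large, $E(R)$ fixes $c_ny$. Finally, conjugation by $\gamma\in GL_r(R)$ agrees on $G_r$ with conjugation by $\mathrm{diag}(\gamma,\gamma^{-1})\in E_{2r}(R)$. This proves the claim.

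(iii) Set $F:=\Omega^\infty K(R,J)$. The fibration $BGL(R)^+\to B\Gamma^+$ has fiber $F$, and it is pulled back from the simply connected space $\Omega^\infty(K(R,J)[1])$. So its monodromy on $H_*(F)$ is trivial.

Let $Y$ be the pullback of this fibration to $B\Gamma$. The map $Y\to BGL(R)^+$ has acyclic fiber, since $B\Gamma\to B\Gamma^+$ does. Hence $BGL(R)\to Y$ is a homology isomorphism. It is a map over $B\Gamma$ that induces $BG\to F$ on the fibers. Putting $U_n:=H_n(F,BG)$, we get a spectral sequence
$$E^2_{s,n}=H_s(\Gamma,U_n)\Rightarrow0.$$

Let $\mathfrak a\subset\mathbb Z[\Gamma]$ be the augmentation ideal. By (ii) and the exact sequence $H_n(F)\to U_n\to H_{n-1}(G)$, one has $c_{n-1}\mathfrak a^2U_n=0$.

We show by induction that $U_n$ is bounded, starting from $U_0=0$. If $U_j$ is bounded for $j<n$, the spectral sequence shows that $E^2_{0,n}=U_n/\mathfrak aU_n$ is bounded. So $cU_n\subset\mathfrak aU_n$ for some $c\ne0$ common to the whole family. Then $c_{n-1}c^2U_n\subset c_{n-1}\mathfrak a^2U_n=0$. ∎

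**5.3.** Return to $(A,I)$ from 0.1. From now on families are indexed by $i$. Let $a>1$ be a power of $p$ that lies in $I$. The rings $A_i\langle a\rangle$ are nilpotent, and $x\mapsto ax$ maps them to $I_i$.

**Corollary.** *The induced map $K(A_i\langle a\rangle)\to K(A_i,I_i)$ is a uniform isogeny.*

*Proof.* Set $J_i:=aA_i$ and factor the map as
$$K(A_i\langle a\rangle)\to K(J_i)\to K(A_i,J_i)\to K(A_i,I_i).$$

The kernel of the surjection $A_i\langle a\rangle\to J_i$ is killed by $a$ and has zero product. So the first arrow is a uniform isogeny by 5.1.

The proposition in 5.2 applies, with $e=a\cdot1$, to both $(\tilde J_i,J_i)$ and $(A_i,J_i)$. Hence $\Omega^\infty$ of the second arrow is a homology isogeny, and we apply 1.2.

The cone of the third arrow is $K(A_i/J_i,I_i/J_i)$. The ideal $I_i/J_i$ is killed by $a$, and if $a=p^k$ its $mk$th power vanishes. So 5.1 applies again. ∎

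## 6. End of the proof

**6.1.** For a ring $B$ let $P(B):=\mathbb Z[B]/\mathbb Z[0]$ be the free abelian group on the pointed set $(B,0)$, with the product $[x][y]=[xy]$. If $B$ is nilpotent, then $P(B)\in\mathcal N$. The functor $P$ is the comonad of the adjunction between rings and semigroups with zero. Its iterates form a functorial simplicial resolution $P^{\bullet+1}(B)\to B$, since the underlying augmented simplicial set has an extra degeneracy.

Let $Q_i$ be this resolution for the nilpotent ring $A_i\langle p\rangle$. For any $b$ the simplicial ring $Q_i\langle b\rangle$ resolves $A_i\langle pb\rangle$, which maps to $A_i$ by $x\mapsto pbx$. So for every power $a$ of $p$ that lies in $I$ we get maps of towers
$$K(A_i,I_i)\xleftarrow{\ \alpha_a\ }K(Q_i\langle pa\rangle)\xrightarrow{\ \lambda_a\ }CC(Q_i\langle a\rangle)_{(p)}[1]\xrightarrow{\ \beta_a\ }CC(A_i)[1].\tag{6.1.1}$$
Here $\lambda_a$ is (3.1.1) for $Q_i\langle a\rangle$. The second term equals $K(A_i\langle p^2a\rangle)$ by 3.2, so it is already $p$-local by the remark in 5.1. The last term is $p$-local since $p^i$ kills it.

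If $a'$ is a larger power of $p$, multiplication by $a'/a$ gives ring maps $Q_i\langle a'\rangle\to Q_i\langle a\rangle$. They induce a morphism from the chain (6.1.1) for $a'$ to the chain for $a$, which is the identity at both ends.

**6.2. Proposition.** *The maps $\alpha_a$ and $\lambda_a$ are uniform isogenies. If the $p$-power torsion of $A$ has finite exponent, then $\beta_a$ is a quasi-isogeny.*

*Proof.* (i) For $\alpha_a$ this is the corollary in 5.3.

(ii) Take $a'$ as above. The map $K(Q_i\langle pa'\rangle)\to K(Q_i\langle pa\rangle)$ is a uniform isogeny, by (i) for $a$ and $a'$. The map $CC(Q_i\langle a'\rangle)\to CC(Q_i\langle a\rangle)$ is injective on total complexes, and its cokernel is killed in degree $n$ by $(a'/a)^{n+1}$. So it is a uniform isogeny too. Hence so is
$$D(Q_i\langle a'\rangle)\to D(Q_i\langle a\rangle).$$
Given $n$, the theorem in 4.2 provides an $a'$ for which the groups $\pi_nD(Q_i\langle a'\rangle)$ are bounded. Then the groups $\pi_nD(Q_i\langle a\rangle)$ are bounded as well. This proves the assertion for $\lambda_a$.

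(iii) Filter the cyclic complexes by rows, and each row by columns. Only finitely many graded pieces contribute to a given degree. The map that $\beta_a$ induces on a piece in row $r$ is, up to a shift, $(pa)^r$ times the projection of the derived tensor power $A_i^{\otimes^Lr}$ to its $H_0=A_i^{\otimes r}$. So it suffices to show that for $s>0$ the pro-group $\{H_s(A_i^{\otimes^Lr})\}_i$ is killed by a nonzero integer.

Let $\bar A$ be the quotient of $A$ by its torsion, all of which is $p$-primary. The kernels of the surjections $A_i\to\bar A/p^i$ are bounded by assumption. Hence
$$A_i^{\otimes^Lr}\to(\bar A/p^i)^{\otimes^Lr}=\bar A^{\otimes r}\otimes\mathbb Z/p^i\otimes\big[\mathbb Z\xrightarrow{p^i}\mathbb Z\big]^{\otimes(r-1)}$$
is a uniform isogeny. On the right, the transition map from level $2i$ to level $i$ is divisible by $p^i$ in positive degrees, so it vanishes there. Thus the higher homology of the right side is pro-zero. ∎

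**6.3.** By 6.2, the chain (6.1.1) defines an isomorphism
$$\beta_a\lambda_a\alpha_a^{-1}:K(A,I)^\wedge_{\mathbb Q}\xrightarrow{\ \sim\ }CC(A)^\wedge[1]_{\mathbb Q}.$$
It does not depend on $a$, by the last paragraph of 6.1. For fixed $a$ the whole chain is a functor of the pairs $(A,I)$ with $a\in I$, so the isomorphism is natural. This proves the theorem in 2.2. ∎

## References

[AMMN] B. Antieau, A. Mathew, M. Morrow, T. Nikolaus, *On the Beilinson fiber square*, Duke Math. J. 171 (2022), 3707–3806.

[B] A. Beilinson, *Relative continuous K-theory and cyclic homology*, Münster J. Math. 7 (2014), 51–81; arXiv:1312.3299.

[BEK] S. Bloch, H. Esnault, M. Kerz, *p-adic deformation of algebraic cycle classes*, Invent. Math. 195 (2014), 673–722.

[BS] A. Borel, J.-P. Serre, *Corners and arithmetic groups*, Comment. Math. Helv. 48 (1973), 436–491.

[Ch] R. Charney, *A note on excision in K-theory*, Lecture Notes in Math. 1046, Springer, 1984, 47–54.

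[DGM] B. Dundas, T. Goodwillie, R. McCarthy, *The local structure of algebraic K-theory*, Springer, 2013.

[EM] S. Eilenberg, S. MacLane, *On the groups $H(\Pi,n)$, II*, Ann. of Math. 60 (1954), 49–139.

[G1] T. Goodwillie, *Cyclic homology, derivations, and the free loopspace*, Topology 24 (1985), 187–215.

[G2] T. Goodwillie, *Relative algebraic K-theory and cyclic homology*, Ann. of Math. 124 (1986), 347–402.

[GH] T. Geisser, L. Hesselholt, *On the relative and birelative algebraic K-theory of rings of finite characteristic*, J. Amer. Math. Soc. 24 (2011), 29–49.

[KST] M. Kerz, S. Saito, G. Tamme, *K-theory of non-archimedean rings I*, arXiv:1802.09819.

[L] M. Lazard, *Groupes analytiques p-adiques*, Publ. Math. IHÉS 26 (1965), 5–219.

[Lo] J.-L. Loday, *Cyclic homology*, second edition, Springer, 1998.

[LT] M. Land, G. Tamme, *On the K-theory of pullbacks*, Ann. of Math. 190 (2019), 877–930.

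[Mc] R. McCarthy, *The cyclic homology of an exact category*, J. Pure Appl. Algebra 93 (1994), 251–296.

[NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018), 203–409.

[Se] J.-P. Serre, *Groupes d'homotopie et classes de groupes abéliens*, Ann. of Math. 58 (1953), 258–294.

[St] J. Stienstra, *Operations in the higher K-theory of endomorphisms*, Current trends in algebraic topology, CMS Conf. Proc. 2, Amer. Math. Soc., 1982, 59–115.

[SW] A. Suslin, M. Wodzicki, *Excision in algebraic K-theory*, Ann. of Math. 136 (1992), 51–122.

[vdK] W. van der Kallen, *Homology stability for linear groups*, Invent. Math. 60 (1980), 269–295.

[W] C. Weibel, *Module structures on the K-theory of graded rings*, J. Algebra 105 (1987), 465–483.
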